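\documentclass[aps,prb,amsmath,amssymb,floatfix,twocolumn]{revtex4}

\begin{document}

\title{Study of the ring disintegration leading to pressure-induced
amorphization in sulfur using an exactly solvable model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the first stage of pressure-induced amorphization of
sulfur, in which S$_8$ rings exchange covalent bonds. Starting from the
measured structure of S-I, we show that interchange across the two shortest
contacts, with twofold coordination and additive bond energies, is exactly a
dimer model on the square-octagon lattice. We solve it for arbitrary
energies with the period of the 128-atom cell. For the monoclinic precursor
found in ab initio simulations, whose symmetry has remained unknown, we show
that two molecular species and a single order parameter allow only $P2_1/c$
and $P2/c$. The reported order of bond formation favors $P2_1/c$. The
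solution replaces the empirical criterion of overlapping distance
distributions by a closed-form condition. A disordered phase of
system-spanning interchanges cannot occupy a finite range of parameters in
the orthorhombic crystal, but does so in the monoclinic one. Its order
parameter, which we obtain exactly, is the excess of bonds between molecules
of one species. The later loss of positional order is outside the model.
\end{abstract}

\maketitle

\section{Introduction}

Compression forces the molecules of a crystal together until their covalent
bonds can be rearranged. The product may be a new crystal, but often it is
disordered. Such pressure-induced amorphization (PIA) is known in many
materials \cite{Sharma}. The usual questions are what fixes its onset and
why the product is disordered.

Sulfur is a clear example. The orthorhombic phase S-I consists of S$_8$
rings, while the high-pressure phases S-II and S-III consist of chains
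\cite{Deg}. Luo and Ruoff \cite{Luo} observed that compressed S-I becomes
monoclinic and then amorphous, but the monoclinic structure was not solved.
Sanloup et al. \cite{Sanloup} reported low- and high-density amorphous forms
(LDA and HDA).

The microscopic picture is due to Pla\v{s}ienka and Marto\v{n}\'ak
\cite{PM}, who simulated 512 atoms by ab initio molecular dynamics. At
20~GPa they obtained a monoclinic phase, m-S, with $\alpha\neq90^\circ$.
Half of its molecules (type A) keep their shape and half (type B) are
deformed. Its space group was not found. At 40~GPa the rings disintegrated,
which the authors attributed to the overlap of the intra- and intermolecular
distance distributions. The process began with B--B bonds, followed after
2~ps by A--B bonds and later by A--A bonds. Their study leaves open whether
this onset is sharp in a large crystal and whether the monoclinic step is
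essential to it.

Later simulations with machine-learned potentials have addressed thermal
polymerization \cite{Yang,Salomoni}. Salomoni et al. \cite{Salomoni} found
that at about 1~GPa it starts inside the crystal, with chains that conform
to the lattice. The analytical theory of sulfur polymerization
\cite{Wheeler} concerns the liquid. We know of no later determination of the
symmetry of m-S and no theory of its disintegration.

Here we answer both open questions exactly in a model built on the actual
contact network of S-I. The methods are established ones. Dimer models were
solved by Kasteleyn \cite{Kasteleyn} and applied to polymer melting by Nagle
\cite{Nagle}. The square-octagon case was used for protons in
SnCl$_2\cdot2$H$_2$O by Salinas and Nagle \cite{Salinas}, and it belongs to
the staggered ice models of Wu and Lin \cite{WuLin}. The general phase
theory is due to Kenyon, Okounkov and Sheffield \cite{KOS}. What is new is
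that the sulfur crystal realizes this lattice, that the A/B splitting acts
on it as a field, and the consequences for PIA. Section II defines the
model, Sec.~III derives the results, and Sec.~IV gives conclusions and
limitations.

\section{Model and methods}

S-I has space group $Fddd$, with $a=10.465$, $b=12.866$ and $c=24.486$~\AA\
\cite{Rettig}. We put the origin at a point of symmetry 222. The group is
generated by the twofold rotations $2_x$ and $2_z$, the inversion
$I:(x,y,z)\mapsto(\frac14-x,\frac14-y,\frac14-z)$, the lattice $\Lambda$ of
the 128-atom cell, and the centering translations
\[
t_1=(0,\tfrac12,\tfrac12),\quad t_2=(\tfrac12,0,\tfrac12),\quad
t_3=(\tfrac12,\tfrac12,0).
\]
The reference molecule $M$ is the ring
$1$-$2$-$3$-$4$-$4'$-$3'$-$2'$-$1'$, where a prime denotes the image under
$2_z$. In \AA, its atoms are at \cite{Rettig}
\[
\begin{array}{ll}
1:(-0.200,0.999,1.871), & 2:(-1.756,1.347,3.160),\\
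3:(-0.952,1.997,4.926), & 4:(-0.932,0.420,6.231).
\end{array}
\]
Primed and unprimed atoms are said to have the same type.

All atoms lie within 2.42~\AA\ of the molecular center. Hence only the 15
molecules with centers within 8.5~\AA\ can come closer to $M$ than the van
der Waals diameter of 3.6~\AA\ \cite{Bondi}. Evaluating the distances to
them gives the three classes of contacts in Table~\ref{tab:contacts}. The
next distance is 3.7~\AA. Each type-4 atom has one $\kappa_1$ and one
$\kappa_3$ contact, each type-3 atom one $\kappa_2$, and each type-1 atom
one $\kappa_3$. The $\kappa_3$ partners of atoms $1$ and $1'$ lie in
molecules related by $t_3$ modulo $\Lambda$.

\begin{table}[b]
\caption{Contacts of $M$ shorter than 3.6~\AA. The partner molecule is given
modulo $\Lambda$, and $d=I\,2_x$.}
\label{tab:contacts}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & types & partner & vector (\AA) & length (\AA)\\ \hline
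$\kappa_1$ & 4, 4 & $t_2 2_xM$ & $(-3.368,0,-0.219)$ & 3.38\\
$\kappa_2$ & 3, 3 & $t_1 2_xM$ & $(0,2.439,2.391)$ & 3.42\\
$\kappa_3$ & 4, 1 & $dM$ & $(1.484,2.637,1.761)$ & 3.50
\end{tabular}
\end{ruledtabular}
\end{table}

A \emph{rearrangement} breaks some ring bonds and turns some contacts into
bonds, so that every atom keeps two bonds. A bond on an edge $e$ has free
enthalpy $h_e$ and weight $g_e=\exp(-h_e/k_BT)$. These are arbitrary
functions of pressure and temperature which respect the symmetry of the
crystal. The weight of a rearrangement is the product of $g_e$ over the new
bonds, divided by the product over the broken ones. The exact solution uses
$\kappa_1$ and $\kappa_2$. Further contacts are considered in Secs.~III\,B
and III\,D.

We use the following results of Ref.~\cite{KOS} for dimers on a doubly
periodic planar bipartite graph with positive weights. Give signs to the
edges so that each face with 4 or 8 edges has an odd number of minus signs
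(no other faces occur here). Let $Q(z,w)$ be the determinant of the Fourier
transformed signed adjacency matrix. If $Q$ has finitely many zeros with
$|z|=|w|=1$, the logarithm of the partition function per cell on large tori
tends to
\begin{equation}
F=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}
\ln|Q(e^{i\theta},e^{i\phi})|\,\frac{d\theta\,d\phi}{4\pi^2}.
\label{eq:F}
\end{equation}
The amoeba of $Q$ is the set of points $(\ln|z|,\ln|w|)$ with $Q(z,w)=0$. If
the origin lies in its interior, the state is a \emph{liquid}, with
algebraically decaying correlations. If the origin lies in a bounded
component of the complement, the state is a \emph{gas}, with exponentially
decaying correlations. An unbounded component gives a frozen state.

\section{Results and discussion}

\subsection{Interchange network}

The contacts $\kappa_1$ and $\kappa_2$ divide the crystal into independent
layers normal to $c$. In the layer containing $M$, the molecules sit at
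$(ja/2,nb/2)$ with integer $j$ and $n$, alternately below and above the
plane $z=\frac14$. Call the two type-4 atoms of a molecule L and R, in order
of increasing $x$. By Table~\ref{tab:contacts}, $\kappa_1$ joins R of
$(j,n)$ to L of $(j+1,n)$, forming \emph{rows} along $a$. A path
$4$-$3\cdots3$-$4$ through $\kappa_2$, which we call a \emph{link}, joins L
to L or R to R in adjacent rows. For even $j+n$ the link from L goes to row
$n+1$ and that from R to row $n-1$. For odd $j+n$ the directions are
reversed. The type-4 atoms thus form the square-octagon lattice of
Fig.~\ref{fig:layer}.

\begin{figure}
\begin{verbatim}
     |           |     |           |
n=1  L==R . . L==R . . L==R . . L==R
        |     |           |     |
n=0  L==R . . L==R . . L==R . . L==R
     |           |     |           |
j =   -1       0        1        2
\end{verbatim}
\caption{One layer of S-I. Double lines are $4$-$4'$ bonds, dots are
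$\kappa_1$ contacts, and vertical lines are links.}
\label{fig:layer}
\end{figure}

Atoms of types 1 and 2 have no active contact and keep their bonds. A link
therefore has two states. Either it is intact, or it is \emph{switched},
with $\kappa_2$ bonded and both $3$-$4$ bonds broken. Place a dimer on every
unbonded $\kappa_1$, every broken $4$-$4'$ bond and every switched link. A
type-4 atom has two bonds precisely when it touches one dimer. Hence
\emph{rearrangements correspond one-to-one to dimer coverings}.

Color L black and R white in even rows, and oppositely in odd rows. Every
edge then joins different colors. Give $\kappa_1$ edges the weight 1. Give
each other edge the weight
\[
\frac{g_{\kappa_1}}{g_{44'}}\ \ \text{(bond)},\qquad
\frac{g_{\kappa_1}\,g_{\kappa_2}}{g_{34}\,g_{34}}\ \ \text{(link)},
\]
where $\kappa_1$ is the contact at its black end and the two factors
$g_{34}$ refer to the two ends of the link. Every bonded $\kappa_1$ has one
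black end, so the product of dimer weights is the weight of the
rearrangement.

An $a\times b$ cell contains four $\kappa_1$ contacts: $E_1$ between $j=-1$
and $0$ in the even row, $E_2$ between $j=0$ and $1$, and $O_1,O_2$ at the
same places in the odd row. Let $e_k$ and $u_k$ be the weights of the bond
and link at the black end of $E_k$, and $o_k$ and $v_k$ those for $O_k$. We
put a minus sign on each $v_k$. By Fig.~\ref{fig:layer}, each square and
each octagon contains exactly one such edge. Labeling atoms by their
contacts in the order $E_1,E_2,O_1,O_2$, we get
\[
K=\begin{pmatrix}
1&e_1&u_1&0\\ e_2z&1&0&u_2/w\\ -v_1&0&1&o_1/z\\ 0&-v_2w&o_2&1
\end{pmatrix}.
\]
Expanding the determinant and replacing $w$ by $-w$ gives
\begin{align}
Q={}&(1+S_1)(1+S_2)+R_eR_o\nonumber\\
&-R_ez-R_o/z-L_1w-L_2/w. \label{eq:Q}
\end{align}
Here $S_k=u_kv_k$ is the weight of the local interchange of four molecules
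around a square. The quantities $R_e=e_1e_2$ and $R_o=o_1o_2$ are the
weights per period of polymerizing an even or odd row. The quantities
$L_1=u_1o_1v_2e_2$ and $L_2=e_1u_2o_2v_1$ are those of the zigzag
interchanges along $b$ that open the molecules with odd or even $j$. They
satisfy
\begin{equation}
L_1L_2=R_eR_oS_1S_2. \label{eq:LL}
\end{equation}
For unit weights, Eq.~(\ref{eq:Q}) reduces to the square-octagon polynomial
of Ref.~\cite{KOS}, up to the signs of $z$ and $w$.

\subsection{Monoclinic sulfur}

We make three assumptions about m-S.
\begin{enumerate}
\item[(a)] It is a distortion of S-I with period $\Lambda$, and is
monoclinic with unique axis $a$.
\item[(b)] The A molecules form one symmetry orbit and the B molecules
another.
\item[(c)] Its group is the stabilizer of an order parameter in a single
irreducible representation of $Fddd$.
\end{enumerate}
The first two express the description in Ref.~\cite{PM}. The third is the
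usual Landau hypothesis \cite{Stokes}.

By (a), the space group $H$ lies in $G_0=F2/d11$, generated by the
translations, $2_x$ and $I$. This group has index 2 in $Fddd$ and does not
contain $2_z$, the only nontrivial symmetry of $M$. Each molecule is
therefore $gM$ for exactly one $g\in G_0$. By (b), $H$ has index 2 in $G_0$.
It is thus the kernel of a character $\chi:G_0\to\{\pm1\}$, trivial on
$\Lambda$, and $\chi(g)$ gives the species of $gM$. Since $t_1=d^2$, we have
$\chi(t_1)=1$ and $\chi(t_2)=\chi(t_3)$. The seven nontrivial characters are
listed in Table~\ref{tab:groups}.

\begin{table}
\caption{All ways of dividing the molecules into two orbits.}
\label{tab:groups}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\chi(t_3)$&$\chi(2_x)$&$\chi(I)$&operations kept&$H$\\ \hline
$+$&$-$&$+$& $I$ &$P\bar1$\\
$+$&$+$&$-$& $2_x$ &$C2$\\
$+$&$-$&$-$& $d$ &$Cc$\\
$-$&$+$&$\pm$& $2_x$; $I$ or $t_3I$ &$P2/c$\\
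$-$&$-$&$\pm$& screw $t_22_x$; $I$ or $t_3I$ &$P2_1/c$
\end{tabular}
\end{ruledtabular}
\end{table}

The first group is triclinic. The groups $C2$ and $Cc$ retain all
translations, so their order parameter would belong to a representation of
the point group $mmm$. Such representations are one-dimensional and give
stabilizers of index at most 2. These two groups have index 4 in $Fddd$ and
are excluded by (c).

For $\chi(t_3)=-1$, the relation $2_zI2_z^{-1}=t_3^{-1}I$ shows that $2_z$
changes $\chi$ into a different character. The two characters combine into
an irreducible representation $(\eta_1,\eta_2)$, on which $G_0$ acts by
signs and $2_z$ by exchange. The stabilizer of $(\eta,0)$ is $H$. Therefore
\emph{under (a)--(c), m-S is $P2_1/c$ or $P2/c$, with 64 atoms in the
primitive cell}. The combination $\eta_1^2-\eta_2^2$ transforms as the $yz$
shear, so $\alpha-90^\circ$ is a secondary effect of order $\eta^2$.

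Both groups can be tested by diffraction. In the indices of S-I, they allow
new reflections of mixed parity with $k+l$ even, such as 102 and 120. The
reflections $h00$ with odd $h$ are forbidden in $P2_1/c$ and allowed in
$P2/c$.

The two groups also differ chemically. By Table~\ref{tab:contacts},
$\kappa_1$ joins like molecules and $\kappa_2$ unlike ones in $P2_1/c$, and
the reverse holds in $P2/c$. Consider any finite or periodic rearrangement
using all three contacts, with $N_k$ new bonds on $\kappa_k$. Type-2 atoms
keep their bonds, so $2N_2$ bonds $3$-$4$ are broken. Counting at type-4
atoms gives $2N_1+N_3\geq2N_2$. The $\kappa_3$ bonds come in pairs, one pair
for each broken $1$-$1'$ bond. Since $\chi(t_3)=-1$, exactly one bond of
each pair is A--B. In $P2/c$ the numbers of new bonds between the species
thus satisfy $N_{AB}=N_1+N_3/2$ and
\begin{equation}
N_{AA}+N_{BB}=N_2+N_3/2\leq N_1+N_3\leq2N_{AB}.
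\label{eq:P2c}
\end{equation}
A stage with only B--B bonds is then impossible. In $P2_1/c$ it is possible,
since a row of B molecules can polymerize alone. In the cell of
Ref.~\cite{PM} such a row closes after four molecules.

The reported B--B stage therefore selects $P2_1/c$, provided that those
bonds conserved coordination and formed on the contacts of
Table~\ref{tab:contacts}. This last step is an inference from one
trajectory. The general criterion in the next subsection does not depend on
it, nor on (b) and (c).

\subsection{Mechanism of ring disintegration}

For arbitrary weights with period $\Lambda$, define
\begin{align}
\Delta=Q(1,1)={}&(1+S_1)(1+S_2)+R_eR_o\nonumber\\
&-R_e-R_o-L_1-L_2. \label{eq:Delta}
\end{align}
For the intact crystal, where all contact weights vanish, $\Delta=1$. Our
central result has three parts.

\emph{(i) If $\Delta>0$, the layer is a gas and $F$ is analytic.}

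\emph{(ii) If $\Delta<0$ while $Q(1,-1)>0$ and $Q(-1,1)>0$, the layer is a
liquid.}

\emph{(iii) If $t_3$ is a symmetry, as in S-I, then $\Delta\geq0$ for all
energies, and the liquid occupies no open range of parameters.}

For (i), the triangle inequality gives $|Q|\geq\Delta$ on the unit torus, so
Eq.~(\ref{eq:F}) is analytic. The origin lies in the component of the
amoeba's complement where the constant term dominates. This component is
bounded, because the other exponents in Eq.~(\ref{eq:Q}) surround $(0,0)$.

For (ii), note that on the unit torus
\[
-\mathrm{Im}\,Q=(R_e-R_o)\sin\theta+(L_1-L_2)\sin\phi .
\]
Suppose $|R_e-R_o|\geq|L_1-L_2|$; otherwise exchange the roles of $z$ and
$w$. Then $Q$ is real on the curve
\[
\theta=-\arcsin\Big(\frac{L_1-L_2}{R_e-R_o}\sin\phi\Big),\qquad
0\leq\phi\leq\pi,
\]
where we take $\theta=0$ if both differences vanish. This curve joins
$(z,w)=(1,1)$ to $(1,-1)$, so $Q$ changes sign on it and has a zero. The
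strict inequalities survive small rescalings of $z$ and $w$. Hence the
origin is an interior point of the amoeba.

For (iii), $t_3$ exchanges the two rows, the two squares and the two
zigzags. Thus $R_e=R_o=R$ and $S_1=S_2=S$, and Eq.~(\ref{eq:LL}) gives
$L_1=L_2=RS$. It follows that
\begin{equation}
\Delta=(1+S-R)^2. \label{eq:square}
\end{equation}
By (i), the layer is a gas everywhere off the single surface $R=1+S$.

The loss of centering is therefore necessary for an extended liquid phase,
and by Sec.~III\,B the centering is lost in m-S. We now solve the case
$P2_1/c$ explicitly.

Let the even rows consist of B molecules. The screw axis gives
$e_1=e_2=x_B$, $o_1=o_2=x_A$ and $S_1=S_2=s$, together with $L_1=L_2=sX$,
where $X=x_Ax_B$. Thus $x_B$ is the Boltzmann factor for moving a bond from
inside a B ring to the adjacent contact in its row. We take B to be the more
reactive species, $x_B>x_A$. Then
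\begin{align}
Q&=C(\phi)-x_B^2z-x_A^2/z,\nonumber\\
C(\phi)&=(1+s-X)^2+2X+4sX\sin^2(\phi/2),\nonumber\\
\Delta&=(1+s-X)^2-(x_B-x_A)^2.\nonumber
\end{align}
The last expression factorizes as
\[
\Delta=[s-(x_B-1)(1+x_A)]\,[s-(x_A-1)(1+x_B)].
\]
The first factor is the smaller one. The phase that contains the intact
crystal therefore ends exactly at
\begin{equation}
\boxed{\,x_B=1+\frac{s}{1+x_A}\,}. \label{eq:onset}
\end{equation}

Since $C\geq2X$, the two roots of $Q$ in $z$ are real and positive. Their
product is $x_A^2/x_B^2<1$, so the smaller root is below 1. The larger one
is $\lambda/x_B^2$, where $\lambda=\frac12(C+\sqrt{C^2-4X^2})$. Jensen's
formula reduces Eq.~(\ref{eq:F}) to
\begin{equation}
F=\frac1\pi\int_0^\pi\ln\max\{x_B^2,\lambda(\phi)\}\,d\phi .
\label{eq:F1}
\end{equation}
The inequality $\lambda<x_B^2$ is equivalent to $C<x_A^2+x_B^2$. It holds
for $\phi<\phi_0$, where $\sin^2(\phi_0/2)=-\Delta/(4sX)$. We set $\phi_0=0$
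if this ratio is negative and $\phi_0=\pi$ if it exceeds 1.

Equation (\ref{eq:onset}) can be compared with the overlap criterion of
Ref.~\cite{PM}. Let $n_A$ and $n_B$ count the broken $4$-$4'$ bonds in each
species. Every bonded $\kappa_1$ has one black and one white end, and so
does every broken $4$-$4'$ bond. The switched links therefore have equally
many black and white ends in the B rows, so that half of them have weight
$u_k$ and half $v_k$. A rearrangement thus has weight
$x_A^{n_A}x_B^{n_B}s^{N_{AB}/2}$, with
\begin{equation}
N_{BB}=n_B+\tfrac12N_{AB},\qquad N_{AA}=n_A+\tfrac12N_{AB}.
\label{eq:counts}
\end{equation}
The number of intermolecular bonds per molecule measures the covalent peak
in the intermolecular distance distribution. It equals
\[
\nu=\tfrac14(x_A\partial_{x_A}+x_B\partial_{x_B}+4s\,\partial_s)F .
\]

For $x_A,x_B\to0$ we have $F=2\ln(1+s)$ and $\nu=2s/(1+s)$. So $\nu$ takes
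every value between 0 and its maximum 2 without any transition. Conversely,
approach Eq.~(\ref{eq:onset}) from below with fixed $x_A<1$ and small $s$.
There $F$ is the average of $\ln\lambda$, which is analytic in $(X,s)$ and
vanishes at $s=0$. Hence $\nu=O(s)$ at the transition. In this model,
\emph{no amount of overlap is either necessary or sufficient for the
transition}. This fits the observation that m-S survived for several
picoseconds with intermolecular bonds already present \cite{PM}.

\subsection{Disordered form}

The quantity that does mark the transition is the excess of B--B bonds per B
molecule,
\[
\mu=\langle N_{BB}-N_{AA}\rangle/\mathcal N_B ,
\]
where $\mathcal N_B$ is the number of B molecules. There are two per cell,
so Eq.~(\ref{eq:counts}) gives
$\mu=\frac12(x_B\partial_{x_B}-x_A\partial_{x_A})F$. This operator
annihilates $\lambda$, which depends only on $X$ and $s$. The integrand of
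Eq.~(\ref{eq:F1}) is continuous at $\phi_0$, so $\mu=\phi_0/\pi$. In the
liquid,
\begin{equation}
\mu=\frac2\pi\arcsin\sqrt{\frac{(x_B-x_A)^2-(1+s-x_Ax_B)^2}{4s\,x_Ax_B}} .
\label{eq:mu}
\end{equation}
The case $\phi_0=\pi$ occurs when $(1+s+X)^2\leq(x_A+x_B)^2$. Then
$F=\ln x_B^2$: all B rows are polymerized and all A rings are intact.
Table~\ref{tab:phases} gives the complete phase diagram. For $x_A<1$ the
liquid occupies an interval of $x_B$ of width $2sx_A/(1-x_A^2)$. It is
narrow when $s$ or $x_A$ is small.

\begin{table}
\caption{Phases for $P2_1/c$ symmetry and $x_B>x_A$.}
\label{tab:phases}
\begin{ruledtabular}
\begin{tabular}{lcc}
phase&condition&$\mu$\\ \hline
gas (molecular side)&$(x_B-1)(1+x_A)<s$&0\\
frozen B polymer&$(x_B-1)(1-x_A)>s$&1\\
gas (polymeric side)&$(x_A-1)(1+x_B)>s$&0\\
liquid&all three reversed&Eq.~(\ref{eq:mu})
\end{tabular}
\end{ruledtabular}
\end{table}

Below the threshold, $\mu$ vanishes identically, however much more reactive
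B is than A. Above it, $\mu$ rises as a square root, as in the transitions
of Kasteleyn \cite{Kasteleyn} and of Pokrovsky and Talapov \cite{PT}. At the
threshold $d\ln\lambda/dC=1/(x_B^2-x_A^2)$, so the singular part of $F$ is
\[
\frac1\pi\int_0^{\phi_0}\ln\frac{x_B^2}{\lambda}\,d\phi\simeq
\frac{2\,|\Delta|^{3/2}}{3\pi(x_B^2-x_A^2)\sqrt{sX}} .
\]
Suppose that the weights are smooth in pressure $p$ and that $\Delta$
crosses zero linearly at $p_c$. The volume, whose configurational part is
$-k_BT\,\partial F/\partial p$, then drops as $(p-p_c)^{1/2}$. The
compressibility diverges on the disordered side only.

The meaning of $\mu$ follows from an identity that needs no assumption about
energies or coordination. Extend the coloring alternately around each ring,
with $\sigma_i=+1$ on black and $-1$ on white atoms. Let $j_i$ be the index
$j$ of the molecule containing atom $i$. Break any finite set of ring bonds
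and form any finite set of $\kappa_1$ and $\kappa_2$ bonds, giving
coordination numbers $c_i$. Then
\begin{equation}
N_{BB}-N_{AA}=\sum_i\sigma_i\,j_i\,(c_i-2). \label{eq:dipole}
\end{equation}
Indeed, ring bonds and $\kappa_2$ bonds join opposite colors at equal $j$
and contribute nothing to the sum. A $\kappa_1$ bond contributes $+1$ in a B
row and $-1$ in an A row.

Thus no local interchange that conserves coordination can change
$N_{BB}-N_{AA}$. A state with $\mu>0$ contains interchanges that span the
sample, and it can be reached by local steps only if coordination defects
separate along $a$. This suggests a common origin for two findings of
Ref.~\cite{PM}: amorphization began with a B--B excess, and it grew around
existing defects.

Finally, we bound the effect of the omitted contacts. Keep $P2_1/c$ symmetry
and twofold coordination, but allow any finite-range set of contacts in
three dimensions. Let $g_0$ be the weight of the $4$-$4'$ bond of a B
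molecule, and let $\gamma$ be the largest ratio $g_0/g_e$ over ring bonds.
Put
\[
\varepsilon=\frac{4\gamma^2}{\mathcal N_B}\sum_c\frac{g_c}{g_0},
\]
where the sum runs over all contacts except the $\kappa_1$ contacts of B
rows. For long rows, the bonded fraction $\nu_B$ of the latter satisfies
\begin{equation}
\begin{aligned}
\nu_B&\leq\varepsilon/|\ln x_B| &&(x_B<1),\\
\nu_B&\geq1-\varepsilon/\ln x_B &&(x_B>1).
\end{aligned}
\label{eq:robust}
\end{equation}

To prove this, fix the set $W$ of the other bonded contacts. Every broken
bond, apart from the $4$-$4'$ bonds of B, has an end on a contact in $W$,
and there are at most $2|W|$ such bonds. At $x_B=1$ the weight is therefore
at most $\prod_{c\in W}\gamma^2g_c/g_0$.

We next count the rearrangements with given $W$. Each ring must form equally
many bonds at its black and white atoms. The state of one contact in a B row
thus fixes all the others, leaving at most two choices per row. The number
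of broken bonds at each atom is then known. This leaves at most two choices
on each ring, and only one if $W$ does not touch the ring. Since $W$ touches
at most $2|W|$ rings,
\[
Z(x_B=1)\leq2^{\text{rows}}\prod_c(1+4\gamma^2g_c/g_0).
\]

The function $f(t)=\mathcal N_B^{-1}\ln Z$ of $t=\ln x_B$ is convex, with
$f'=\nu_B$. We have shown that $f(0)\leq\varepsilon$ for long rows. The
intact crystal and the B polymer give $f(t)\geq\max(0,t)$. Comparing $f'(t)$
with the slope $[f(t)-f(0)]/t$ yields Eq.~(\ref{eq:robust}). Weak additional
contacts can therefore shift or broaden the opening of the B rings only by
$O(\varepsilon)$ in $\ln x_B$.

\section{Conclusions}

We showed that bond interchange across the two shortest contacts of solid
S$_8$ is an exactly solvable dimer problem. Under the stated symmetry
assumptions, m-S is $P2_1/c$ or $P2/c$, and the simulated B--B stage favors
the former. In the model, the molecular phase of m-S ends at
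Eq.~(\ref{eq:onset}), which is not determined by the overlap of distance
distributions. The monoclinic step is essential, because it opens a
disordered phase that the orthorhombic crystal can reach only on a single
critical surface. The B--B excess is the order parameter of that phase.

These results fall short of a full theory of PIA. The model is in
equilibrium and keeps the molecular lattice, so it describes disorder of the
bond network and says nothing about LDA or HDA. The contacts are ranked at
ambient pressure, elastic interactions are omitted, and we have not computed
the weights or $p_c$. Coordination defects and $\kappa_3$ bonds break the
conservation of $\mu$. They may change the singularity and the algebraic
correlations, which Eq.~(\ref{eq:robust}) does not control. Also,
Eq.~(\ref{eq:counts}) does not reproduce the simulated delay between A--B
and A--A bonds.

Two tests seem most useful. Diffraction before amorphization should show the
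mixed-parity reflections of Sec.~III\,B, with odd $h00$ absent if the group
is $P2_1/c$. In simulations, the first B--B bonds should replace $4$-$4'$
bonds and extend in rows along $a$.

\end{document}
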